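\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{facts}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Sym}{Sym}

\title{Good lattices and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esnault and Sabbah proved that a good Deligne-Malgrange lattice and its logarithmic derivatives compute the de Rham complex of an algebraic connection. We give a short proof, which consists in checking that two linear maps are bijective and applying the Koszul homotopy to each. The argument allows coefficients in any $\sO$-flat $\sD$-module. With coefficients in $\sD$ itself, it yields a locally free resolution of the underlying $\sD$-module. Their second theorem, the formula for the characteristic class predicted by Groechenig, is read off from this resolution.
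\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$, and $(\sE,\nabla)$ is a vector bundle with integrable connection on a smooth, quasi-projective, geometrically irreducible $k$-variety $U$ of dimension $n$. We consider \emph{good compactifications} $j:U\hookrightarrow X$, meaning that $X$ is smooth and projective and that $D=X\setminus U$ is a divisor which has strict normal crossings over $\bar k$. We write $M=j_*\sE$. Its de Rham complex is
\[
\DR M=\Omega^\bullet_X\otimes M=\Omega^\bullet_X(\log D)\otimes M=j_*(\Omega_U^\bullet\otimes_{\sO_U}\sE),
\]
where unadorned tensor products are over $\sO_X$. A \emph{lattice} is a coherent subsheaf of $M$ which restricts to $\sE$ on $U$. The next two notions were introduced by Esnault and Sabbah \cite{ES19}.

\begin{definition}\label{dfn:log}
A \emph{logarithmic model} of $(\sE,\nabla)$ consists of a good compactification $X$ and lattices $E_0\subset\dots\subset E_n$ such that
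\begin{itemize}
\item[1)] each $E_p$ is locally free;
\item[2)] the sheaves $\Omega^p_X(\log D)\otimes E_p$ form a subcomplex of $\DR M$;
\item[3)] whenever $\Delta\geq0$ is a divisor supported on $D$, both inclusions
\[
\Omega^\bullet_X(\log D)\otimes E_\bullet\subset\Omega^\bullet_X(\log D)\otimes E_\bullet(\Delta)\subset\DR M
\]
are quasi-isomorphisms.
\end{itemize}
\end{definition}

\begin{definition}\label{dfn:good}
A \emph{good model} of $(\sE,\nabla)$ consists of a good compactification $X$ on which the connection has no turning point, the good Deligne-Malgrange lattice $E_0$ (Definition~\ref{dfn:DM}), and the lattices
\[
E_{p+1}=E_p+\Theta_X(\log D)\cdot E_p\qquad(p\geq0),
\]
where the logarithmic vector fields $\Theta_X(\log D)$ act through $\nabla$.
\end{definition}

The aim of this note is a simple proof of their main theorem.

\begin{thm}[{\cite[Th.\,1.3]{ES19}}]\label{thm:main}
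Every good model satisfies conditions \textup{1), 2), 3)} of Definition~\ref{dfn:log}.
\end{thm}

The same argument gives their second theorem, which had been predicted by Groechenig. Let $\Car:K_0(\sD_X)\to K_0(\sO_{T^*X})$ be Laumon's homomorphism \cite[\S6.1]{Lau83}. It sends a coherent left $\sD_X$-module to the class of its graded module for any good filtration. Let $\pi:T^*X\to X$ be the projection and $s$ the zero section.

\begin{thm}[{\cite[Th.\,1.4]{ES19}}]\label{thm:main2}
For a good model, the following holds in $K_0(\sO_X)$:
\[
Ls^*\Car M=\sum_{p=0}^n(-1)^{n-p}\,[\omega_X^{-1}\otimes\Omega^p_X(\log D)\otimes E_p].
\]
\end{thm}

We obtain the two theorems from the cases $N=\sO_X$ and $N=\sD_X$ of a single statement.

\begin{thm}\label{thm:N}
The lattices $E_p$ of a good model are locally free. If $N$ is a left $\sD_X$-module which is quasi-coherent and flat over $\sO_X$, and $\Delta\geq0$ is a divisor supported on $D$, then
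\[
\Omega^\bullet_X(\log D)\otimes E_\bullet(\Delta)\otimes N\hookrightarrow\DR(M\otimes N)
\]
is a quasi-isomorphism.
\end{thm}

The only earlier proofs of Theorems~\ref{thm:main} and~\ref{thm:main2} known to us are those of \cite{ES19}. From there we keep the sheaf $V=\bigcup_pE_p$, the formal description of the $E_p$, and the passage from $E_\bullet$ to $V$ by a Koszul complex; all of this is proved again below. The longer part of the original proof of Theorem~\ref{thm:main} is the passage from $V$ to $M$. It algebraizes the formal ramified cover by a Kawamata covering, introduces a filtration by the order of poles, and reduces through external products of rank one connections to Deligne's theorem \cite[Prop.\,II.3.13]{Del70}.

We replace that part by one observation. Unlike the $E_p$, the sheaf $V$ always carries a logarithmic connection, so it has residues. Each residue, minus any positive integer, is invertible. Since this is a statement about an $\sO_X$-linear map, it can be checked directly on the formal cover. Moreover a $\sD_X$-module has residue zero, so the coefficients $N$ cost nothing. This makes the Rees modules and the flatness criteria of \cite[\S5, App.\,B]{ES19} unnecessary for Theorem~\ref{thm:main2}.

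The tools are classical. For logarithmic connections on vector bundles, the use of an invertible residue to raise the order of a pole is found in Esnault-Viehweg \cite[\S2]{EV92}. Tensoring a differential complex with $\sD_X$ is M.~Saito's method of induced modules \cite{Sai89}. Other related work is discussed in Section~\ref{sec:rmks}.

\section{Good Deligne-Malgrange lattices}\label{sec:DM}

We recall the definition used in \cite[\S2]{ES19}, which follows \cite[\S5.3]{Ked11}, and write it in coordinates. One fixes an admissible section $\tau$ of $\bar k\to\bar k/\Z$; over $\C$, its values have real part in $[0,1)$. All we need to know about it is that $\tau(0)=0$.

\begin{definition}\label{dfn:DM}
A lattice $E_0$ is a \emph{good Deligne-Malgrange lattice} if the following holds at each closed point $x\in D$, with $A=\widehat\sO_{X,x}$. There are a finite Galois extension $B$ of $A$ with group $G$, regular and \'etale away from $D$, and a $G$-stable lattice $E'_0\subset B\otimes M_x$, such that $A\otimes E_{0,x}=(E'_0)^G$ and, over each local factor of $B$,
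\begin{equation}\label{eq:dec}
(E'_0,\nabla)=\bigoplus_{\varphi\in\Phi}(R_\varphi,\nabla^{\mathrm{reg}}+d\varphi).
\end{equation}
Here $R_\varphi$ is free, $\nabla^{\mathrm{reg}}$ is an integrable logarithmic connection whose residues have their eigenvalues in the image of $\tau$, and $\Phi$ is a finite set of meromorphic functions which is good in the sense of \cite[Def.\,3.4.6]{Ked11}. Goodness means that each $\varphi$, and each difference of two of them, either has no pole or is a unit divided by a monomial in the equations of the components of the divisor.
\end{definition}

By the theorem of Kedlaya \cite{Ked11} and Mochizuki \cite{Moc11}, such a lattice exists on a suitable good compactification. Thus good models exist. Our proofs use only the definition.

\begin{notations}\label{not}
Assume $k=\bar k$ and let $x\in D$ be a closed point. Choose a regular system of parameters $x_1,\dots,x_n$ of $\sO_{X,x}$ with $D=\{x_1\cdots x_\ell=0\}$, and put
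\[
\xi_i=x_i\partial_{x_i}\ \ (i\leq\ell),\qquad\xi_i=\partial_{x_i}\ \ (i>\ell),\qquad\xi=\xi_1+\dots+\xi_\ell.
\]
The $\xi_i$ commute and form a basis of $\Theta_X(\log D)_x$. The dual basis $\eta_1,\dots,\eta_n$ consists of closed forms.
\end{notations}

\begin{facts}\label{facts}
In this setting, replacing $B$ by a local factor and $G$ by its stabilizer, we have
\[
B=k[[t_1,\dots,t_n]],\qquad x_i=t_i^{e_i},\qquad e_i=1\text{ for }i>\ell.
\]
Indeed, by Abhyankar's lemma \cite[XIII, \S5]{SGA1}, $B$ is the ring of invariants of some $A[x_1^{1/e},\dots,x_\ell^{1/e}]$ under a subgroup of $\mu_e^\ell$. Its indecomposable monomials therefore form a basis of its cotangent space. Among them is the least positive power $t_i$ of each $x_i$ lying in $B$, and by regularity there are no others.

So $B$ is free over $A$, and $\xi_i=e_i^{-1}t_i\partial_{t_i}$ for $i\leq\ell$. The action of $G$ commutes with all the $\nabla_{\xi_i}$. Each summand $R=R_\varphi$ of \eqref{eq:dec} has the following properties.
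\begin{itemize}
\item[(i)] $\varphi=ut^{-m}$ with $m\in\N^\ell$ and $u\in B$, where $u$ is a unit if $m\neq0$.
\item[(ii)] For $i\leq\ell$, let $\rho_i$ be the residue, that is, the endomorphism of $R/t_iR$ induced by $\nabla^{\mathrm{reg}}_{t_i\partial_{t_i}}$. Then $\rho_i-c$ is invertible for all integers $c\geq1$, since $c$ is not in the image of $\tau$.
\end{itemize}
\end{facts}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:N}}\label{sec:proof}

We may assume $k=\bar k$. Indeed, good models are stable under extension to $\bar k$, and local freeness descends. So does the acyclicity of a bounded $k$-linear complex with quasi-coherent terms, because it is equivalent to the acyclicity of the complexes of sections over affine open sets.

Everything we need from Section~\ref{sec:DM} is collected in one lemma. Recall that $V=\bigcup_pE_p$.

\begin{lemma}\label{lem:local}
With Notations~\ref{not}, the following holds for the stalks at $x$.
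\begin{itemize}
\item[(a)] $E_p$ is free for all $p\geq0$.
\item[(b)] $\nabla_\xi:E_p/E_{p-1}\to E_{p+1}/E_p$ is bijective for all $p\geq1$.
\item[(c)] $\nabla_{\xi_i}-a$ is bijective on $V/x_iV$ for all $i\leq\ell$ and all integers $a\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Leibniz rule, the maps in (b) and (c) are $\sO_{X,x}$-linear, and so are the maps $\nabla_{\xi_i}:E_p\to M/E_p$. It follows that
\begin{equation}\label{eq:rec}
E_{p+1}=E_p+\textstyle\sum_{i=1}^n\nabla_{\xi_i}E_p,
\end{equation}
and that this formula persists after tensoring with $A$. Starting from $E_0'$, define $B$-modules $E'_p$ by the same formula, and let $V'$ be their union. Averaging over $G$ commutes with the $\nabla_{\xi_i}$, so by induction $A\otimes E_p=(E'_p)^G$, and $A\otimes V=(V')^G$. Now $A$ is faithfully flat over $\sO_{X,x}$, taking $G$-invariants is exact, and $(E'_p)^G$ is a direct summand of the $A$-module $E'_p$. Hence it suffices to prove (a), (b), (c) for $E'_p$ and $V'$. For this we may assume that \eqref{eq:dec} has a single summand $R$, with $\varphi=ut^{-m}$.

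If $m=0$, then $E'_p=R$ for all $p$, and (a), (b) are trivial. Let $m\neq0$. The operators $\nabla^{\mathrm{reg}}_{\xi_i}$ preserve each $t^{-pm}R$, all the $\xi_i(\varphi)$ lie in $t^{-m}B$, and
\[
t^m\,\xi(\varphi)=\xi(u)-u\sum_{i\leq\ell}m_i/e_i
\]
is a unit, since $\xi(u)$ vanishes at the origin. By induction $E'_p=t^{-pm}R$, and the map in (b) is multiplication by $\xi(\varphi)$, a unit times $t^{-m}$. This proves (a) and (b).

In both cases $V'=R[t^{-m}]$. If $m_i>0$, then $V'/x_iV'=0$ and (c) is trivial. If $m_i=0$, then $\xi_i(\varphi)=t^{-m}\xi_i(u)$ maps $V'$ into $t_iV'$. Filter $V'/x_iV'$ by the powers of $t_i$. On the graded pieces
\[
t_i^bV'/t_i^{b+1}V'\simeq(R/t_iR)[t^{-m}]\qquad(0\leq b<e_i),
\]
the operator $e_i(\nabla_{\xi_i}-a)$ acts as $\rho_i-(ae_i-b)$. As $ae_i-b\geq1$, it is bijective by Facts~\ref{facts}\,(ii). This proves (c).
\end{proof}

The second ingredient is the usual homotopy on a Koszul complex.

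\begin{lemma}\label{lem:koszul}
Let $W=\bigoplus_{p\geq0}W_p$ be a graded $k$-vector space with commuting endomorphisms $\theta_1,\dots,\theta_n$ of degree one, and let $\Lambda^\bullet$ be the exterior $k$-algebra on $\eta_1,\dots,\eta_n$. Suppose that some $k$-linear combination $\theta=\sum c_i\theta_i$ is bijective from $W_p$ to $W_{p+1}$ for all $p\geq0$. Then the complex with terms $\Lambda^p\otimes_kW_p$ and differential $\delta=\sum\eta_i\wedge\theta_i$ is acyclic.
\end{lemma}

\begin{proof}
Let $\iota$ be the contraction with $\iota(\eta_i)=c_i$. On $\Lambda^\bullet\otimes_kW$ we have $\delta\iota+\iota\delta=\theta$ and $\delta\theta=\theta\delta$. A cocycle $w\in\Lambda^p\otimes_kW_p$ thus satisfies $\theta w=\delta\iota w$. So $w=0$ if $p=0$, and $w=\delta(\theta^{-1}\iota w)$ if $p\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Local freeness is Lemma~\ref{lem:local}\,(a). Since $N$ is flat,
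\begin{align*}
K_q(\Delta)&=\Omega^\bullet_X(\log D)\otimes E_{q+\bullet}(\Delta)\otimes N\qquad(q\in\N),\\
K_\infty(\Delta)&=\Omega^\bullet_X(\log D)\otimes V(\Delta)\otimes N
\end{align*}
are subcomplexes of $\DR(M\otimes N)$. The complex in the theorem is $K_0(\Delta)$, and
\[
K_\infty(\Delta)=\bigcup_{q\in\N}K_q(\Delta),\qquad\DR(M\otimes N)=\bigcup_{r\in\N}K_\infty(\Delta+rD).
\]
Cohomology commutes with increasing unions. It is therefore enough to show that
\[
K_q(\Delta)/K_{q-1}(\Delta)\qquad\text{and}\qquad K_\infty(\Delta+Z)/K_\infty(\Delta)
\]
are acyclic for all $\Delta\geq0$, all integers $q\geq1$ and all irreducible components $Z$ of $D$. Both quotients vanish on $U$. At a closed point $x\in D$, their stalks are complexes of the form considered in Lemma~\ref{lem:koszul}, with $\theta_i$ induced by the action of $\xi_i$ on $M\otimes N$.

For the first quotient, $W_p=(E_{q+p}/E_{q+p-1})\otimes N(\Delta)$. As $N(\Delta)$ is stable under $\xi$, the operator $\theta_1+\dots+\theta_\ell$ equals $\nabla_\xi\otimes1$. It is bijective by Lemma~\ref{lem:local}\,(b).

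The second quotient vanishes at $x$ unless $Z=\{x_i=0\}$ for some $i\leq\ell$. In that case, let $f$ be the monomial in $x_1^{-1},\dots,x_\ell^{-1}$ which generates $\sO_X(\Delta+Z)$ at $x$. Then $\xi_i(f)=-af$ with $a\geq1$, and multiplication by $f$ identifies $(V/x_iV)\otimes N$ with every $W_p$. For $v\in V$ and $\nu\in N$,
\[
\xi_i\cdot(fv\otimes\nu)=f(\nabla_{\xi_i}-a)v\otimes\nu+fx_iv\otimes\partial_{x_i}\nu,
\]
and the last term is zero in the quotient. So $\theta_i=(\nabla_{\xi_i}-a)\otimes1$, which is bijective by Lemma~\ref{lem:local}\,(c).

In both cases Lemma~\ref{lem:koszul} gives acyclicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition 2) holds by construction, and 1) is part of Theorem~\ref{thm:N}. For 3), apply that theorem with $N=\sO_X$ to the divisors $0$ and $\Delta$.
\end{proof}

\section{Remarks}\label{sec:rmks}

\subsection{Related work}
For curves, logarithmic models go back to Deligne \cite[II, \S6]{Del70}. For the connection $d+df$, logarithmic complexes whose pole order grows with the degree were studied by Yu \cite{Yu14}. Wu and Zhou \cite[Th.\,1.1]{WZ19} consider $\sD_X(\log D)$-lattices in regular holonomic modules. Using $b$-functions, they show that the logarithmic de Rham complex twisted by $rD$ stabilizes for $r\gg0$, and they pass to the union as we do. In our situation, Lemma~\ref{lem:local}\,(c) gives stabilization from $r=0$ on. For logarithmic connections, the link between comparison theorems and resolutions like that of Section~\ref{sec:car} is well known; see \cite[App.\,A]{EV86} and \cite[\S4]{CN05}.

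\subsection{Scope of the argument}
The proof shows that every $K_q(\Delta)$ is quasi-isomorphic to $\DR(M\otimes N)$. It uses neither the projectivity of $X$, nor the uniqueness of $E_0$, nor the condition on the differences of elements of $\Phi$. It does not address the filtered comparison for the order of poles, which serves as an intermediate step in \cite[\S3]{ES19} and is not needed here.

\section{The characteristic class}\label{sec:car}

We prove Theorem~\ref{thm:main2}. The field $k$ is again arbitrary of characteristic $0$. Take $N=\sD_X$, with its left module structure, and $\Delta=0$. Right multiplication on $\sD_X$ makes the quasi-isomorphism of Theorem~\ref{thm:N} a morphism of complexes of right $\sD_X$-modules.

It is standard that $\DR(M\otimes\sD_X)$ resolves the right $\sD_X$-module $\omega_X\otimes M$, placed in degree $n$, through the action map $(\omega_X\otimes M)\otimes\sD_X\to\omega_X\otimes M$. To see this, filter it by the subcomplexes $\Omega_X^\bullet\otimes M\otimes F_{r+\bullet-n}\sD_X$ for $r\geq0$, where $F$ is the filtration by order. The subcomplex with $r=0$ maps isomorphically onto $\omega_X\otimes M$. For $r\geq1$, the graded piece is the tensor product of $M$ with the Koszul complex $\Omega_X^\bullet\otimes\Sym^{r+\bullet-n}\Theta_X$, which is a bounded exact complex of vector bundles.

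Writing $P_p=\Omega^p_X(\log D)\otimes E_p$, we therefore have a resolution by locally free right $\sD_X$-modules of finite rank
\begin{equation}\label{eq:res}
0\to P_0\otimes\sD_X\to\cdots\to P_n\otimes\sD_X\to\omega_X\otimes M\to0.
\end{equation}
Changing sides, we get a resolution of $M$ by the left modules $P_p\otimes\sD_X\otimes\omega_X^{-1}$. On each of these the filtration by order is good, and the graded module is isomorphic to $\pi^*(\omega_X^{-1}\otimes P_p)$. Since $\Car$ is additive,
\[
\Car M=\sum_{p=0}^n(-1)^{n-p}\,[\pi^*(\omega_X^{-1}\otimes P_p)]\qquad\text{in }K_0(\sO_{T^*X}).
\]
As $\pi\circ s$ is the identity, applying $Ls^*$ gives Theorem~\ref{thm:main2}.\qed

\end{document}
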